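\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\De}{\operatorname{De}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hSig}{\widehat{\Sigma}}

\begin{document}

\title[Identification From One Intervention]
{Identification of a Stationary Ornstein--Uhlenbeck System From One Intervention}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A linear stochastic system with unknown drift matrix and unknown diagonal noise is observed in equilibrium twice: in its natural state, and after all inputs to one variable have been cut. If the interaction graph is strongly connected, the two covariance matrices are shown to determine a generic system up to the unit of time. More generally, when every variable has a common ancestor with the target of the intervention, identification is possible if and only if the target has a parent and at least half of the variables are its descendants. The graph does not have to be known or sparse.
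\end{abstract}

\keywords{Causal inference, generic identifiability, Lyapunov equation, Ornstein--Uhlenbeck process.}
\subjclass[2020]{Primary 62H22; Secondary 60H10, 62F12, 62R01}

\maketitle

\section{Introduction}

A statistical model is identifiable if different values of the parameter lead to different distributions of the observations. Without this property no estimator can be consistent. For a stochastic differential equation, the observation is usually a trajectory. In some experiments, such as those on single cells, the measurement destroys the system, and only independent samples from the stationary distribution are available.

The basic model for such data is the Ornstein--Uhlenbeck equation
\begin{equation}
\label{OU}
dX(t)=-\Lambda X(t)\,dt+D^{1/2}dW(t)
\end{equation}
in $\mathbb{R}^n$, where $W$ is a standard Brownian motion, $D$ is a positive diagonal matrix, and the eigenvalues of $\Lambda$ have positive real parts; see Varando and Hansen \cite{VH}. A non-zero entry $\Lambda_{kl}$, $k\neq l$, corresponds to an edge $l\to k$ of the interaction graph. The stationary distribution is Gaussian, and its covariance $\Sigma$ satisfies $\Lambda\Sigma+\Sigma\Lambda^\top=D$. Multiplying $(\Lambda,D)$ by a positive number changes only the unit of time, so identification up to this factor is the best possible outcome. Even that cannot be achieved from $\Sigma$ alone, which supplies $n(n+1)/2$ numbers for $n(n+1)-1$ unknowns.

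One remedy is to change the model. Dettling et al.\ \cite{DHADH} proved that, with $D$ and the graph known, $\Lambda$ is globally identifiable exactly when the graph has no two-cycles. Further results in this direction are in \cite{ABHM,GS}, and non-Gaussian noise is treated by Recke and Hansen \cite{RH}. Another remedy is to intervene. Zweig et al.\ \cite{Z} studied interventions that shift the drift. A {\em hard intervention} with target $i$ instead removes all inputs to $X_i$: the off-diagonal entries in row $i$ of $\Lambda$ become zero, and nothing else changes. Rohbeck et al.\ \cite{R} obtained identifiability when all variables but one are targeted in turn.

Recently, Salehkaleybar \cite[Theorem 3.1]{S} showed that, on a strongly connected graph, the means and covariances before and after {\em one} hard intervention identify the system, provided certain spectral and rank conditions hold. He also obtained a conditional result with one intervention in each strongly connected component, for competing models compatible with the true graph \cite[Theorem 3.6]{S}. The conditions were tested numerically, and their genericity was left open \cite[Remark 3.2]{S}. It thus remained unknown whether one intervention is enough for every strongly connected graph.

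This paper shows that it is, and that neither the means nor strong connectivity are needed. Every vertex is counted among its own ancestors and descendants.

\begin{theorem}
\label{th:intro}
Let $G$ be a directed graph on $n\geq 2$ vertices, each of which has a common ancestor with the target $i$. For almost every system \eqref{OU} on $G$ that remains stable under the intervention, the two stationary covariances determine $(\Lambda,D)$ up to a positive factor, among all systems on all graphs, if and only if $i$ has a parent and at least $n/2$ descendants.
\end{theorem}

The assumption about common ancestors holds whenever the condensation of $G$ has a single root, as in \cite{S}. If this root component has at least two vertices, then one intervention in it identifies the whole system, however many components there are. The amount of data is close to minimal, since the two covariances contain $n(n+1)$ numbers. Theorem \ref{th:several} below treats several targets. It gives the conclusion of \cite[Theorem 3.6]{S} with no non-degeneracy conditions and no restriction on the competing graph.

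As in \cite{DHADH,S}, the problem reduces to the rank of a linear system, and generic rank is established by a special choice of parameters, a device also used in \cite{GS}. We do not verify the conditions of \cite{S}. Instead, we construct limits in which the system splits into independent blocks of size at most four. Descendants of the target are split off by making them slow. The other variables are split off by a resonance with an existing mode.

\section{Linear Systems With an Intervention}

This section describes the model and the limiting operations that build a large system from a small one.

Let $G$ be a directed graph without loops on a finite set $V$, and denote the target by $1\in V$. We write $G[W]$ for an induced subgraph, $\De(c)$ for the set of descendants of $c$, and $e_c$ for a coordinate vector. For a square matrix $M$, let $TM$ be the result of replacing the off-diagonal entries in row $1$ with zeros. Put $J=I-e_1e_1^\top$. Transposition never involves complex conjugation.

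\begin{definition}
A {\tt parameter} on $G$ is a pair $(\Lambda,D)$ of complex matrices such that $D$ is diagonal and $\Lambda_{kl}=0$ unless $k=l$ or $l\to k$ is an edge.
\begin{enumerate}
\item The parameter is {\tt regular} if neither $\Lambda$ nor $T\Lambda$ has two eigenvalues, equal or distinct, with zero sum. Its {\tt data} are then the unique solutions $(\Sigma,S)$ of
\begin{equation}
\label{Lyap}
\Lambda\Sigma+\Sigma\Lambda^\top=D=(T\Lambda)S+S(T\Lambda)^\top .
\end{equation}
\item It is {\tt admissible} if it is real, $D$ is positive definite, and the eigenvalues of $\Lambda$ and $T\Lambda$ have positive real parts.
\item An admissible parameter is {\tt identifiable} if every admissible parameter on the complete directed graph with the same data is a positive multiple of it.
\end{enumerate}
A property is {\tt generic} if it holds outside a proper algebraic subset of the parameters. The graph $G$ is {\tt identifiable} if a generic admissible parameter on $G$ is identifiable.
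\end{definition}

Admissible parameters form a non-empty open set in the space of real parameters. The data are symmetric matrices and are rational functions of the parameter.

For arbitrary symmetric matrices $\Sigma,S$, let $N(\Sigma,S)$ be the dimension of the space of pairs $(M,E)$, with $M$ arbitrary and $E$ diagonal, such that
\begin{equation}
\label{sys}
M\Sigma+\Sigma M^\top=E=(TM)S+S(TM)^\top .
\end{equation}
The function $N$ is upper semicontinuous. Denote by $\mathcal{C}(G)$ the closure of the set of data of regular parameters on $G$.

\begin{lemma}
\label{lm:rank}
An admissible parameter is identifiable if and only if $N(\Sigma,S)=1$. If $N\leq1$ at some point of $\mathcal{C}(G)$, then $N=1$ generically and $G$ is identifiable. In particular, adding edges preserves identifiability.
\end{lemma}

\begin{proof}
The parameter itself solves \eqref{sys}, and so does every parameter with the same data. If $N\geq2$, we can add to the parameter a small real solution that is not proportional to it and remain admissible. This proves the first statement.

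For the second, semicontinuity gives a regular parameter with $N\leq1$. A minor of \eqref{sys} certifying this inequality is then a non-zero rational function of the parameter.
\end{proof}

Complex and unstable parameters will serve only to show that this rational function is not zero. We need three generic properties. The first is a special case of structural controllability (Lin \cite{Lin}). Put
$$
\Gamma=\Lambda^{-1}D\Lambda^{-\top},\qquad
\widetilde\Gamma=(T\Lambda)^{-1}D(T\Lambda)^{-\top}.
$$

\begin{lemma}
\label{lm:gen}
The following statements hold for a generic parameter on $G$.
\begin{enumerate}
\item[(a)] A left eigenvector of $\Lambda$ that vanishes at $c$ vanishes on $\De(c)$. A right eigenvector that vanishes at $c$ vanishes at all ancestors of $c$.
\item[(b)] If $G$ is strongly connected and $|V|\geq2$, then $\Lambda$ and $T\Lambda$ have no common eigenvalue.
\item[(c)] Suppose that $1$ has a parent and $a\in\De(1)$. If $c$ is an ancestor of $1$, then $(\Lambda^{-1}e_c)_a$ differs from zero and from $((T\Lambda)^{-1}Je_c)_a$. If $b$ has a common ancestor with $1$, then $\Gamma_{ab}$ differs from zero and from $\widetilde\Gamma_{ab}$.
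\end{enumerate}
\end{lemma}

\begin{proof}
(a) For left eigenvectors, it is enough that the vectors $\Lambda^me_c$, $m\geq0$, span $\mathbb{C}^{\De(c)}$. This is a rank condition, so one example suffices. Take distinct diagonal entries, put $-1$ on the edges of a directed tree rooted at $c$ and spanning $\De(c)$, and put zero elsewhere. The $k$-th coordinate of $(z+\Lambda)^{-1}e_c$ is the product of $(z+\Lambda_{ll})^{-1}$ over the vertices $l$ of the path from $c$ to $k$. These functions are linearly independent: in a linear relation, the deepest vertex involved would have a pole that nothing cancels. For right eigenvectors, transpose.

(b) Again one example suffices, because the resultant of the characteristic polynomials is a polynomial in $\Lambda$. Start with $\Lambda$ that has simple spectrum and satisfies (a). The left and right eigenvectors $\ell,v$ of an eigenvalue $\theta$ have no zero entries, and so $\partial\theta/\partial\Lambda_{kk}=\ell_kv_k/\ell^\top v\neq0$ for every $k$. The spectrum of $T\Lambda$ consists of $\Lambda_{11}$ and the spectrum of the submatrix on $V\setminus\{1\}$. A small change of $\Lambda_{11}$ separates the spectrum of $\Lambda$ from that of the submatrix. A smaller change of another diagonal entry then separates it from $\Lambda_{11}$.

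(c) Take $D=I$ and $\Lambda=I-\eta A$, where $A_{kl}$ is the indicator of the edge $l\to k$ and $\eta>0$ is small. Then $(\Lambda^{-1})_{ac}$ is a sum of positive terms over the walks from $c$ to $a$, and $\Gamma_{ab}$ is such a sum over the pairs of walks from a common vertex to $a$ and $b$. Applying $T$ deletes the terms that use an edge into $1$. At least one term is deleted from $(\Lambda^{-1})_{ac}$ when $c\neq1$, while $Je_c=0$ when $c=1$. A term is also deleted from $\Gamma_{ab}$: since $1$ has a parent, the common ancestor of $b$ and $1$ can be chosen different from $1$.
\end{proof}

The first limiting operation adds a slow variable $j'$ with the single edge $a\to j'$. For a regular parameter $(\Lambda,D)$, $\delta\in\mathbb{C}$, and small $\eps>0$, the parameter
\begin{equation}
\label{slow}
\Lambda^\eps=\begin{pmatrix}\Lambda&0\\-\sqrt\eps\,e_a^\top&\eps\end{pmatrix},
\qquad D^\eps=D\oplus2\eps\delta
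\end{equation}
is regular.

\begin{lemma}
\label{lm:slow}
As $\eps\to0$, the data of \eqref{slow} converge to $(\Sigma\oplus\sigma,\,S\oplus s)$, where $\sigma=\delta+\Gamma_{aa}/2$ and $s=\delta+\widetilde\Gamma_{aa}/2$.
\end{lemma}

\begin{proof}
By \eqref{Lyap}, the first data matrix has the old block $\Sigma$, the new column $\sqrt\eps\,(\eps+\Lambda)^{-1}\Sigma e_a$, and the new diagonal entry $\delta+((\eps+\Lambda)^{-1}\Sigma)_{aa}$. It remains to note that $\Lambda^{-1}\Sigma+\Sigma\Lambda^{-\top}=\Gamma$. The second matrix is treated in the same way.
\end{proof}

The second operation adds a variable $j$ with a single edge, which is either $j\to c$ or $b\to j$. In these two cases, put respectively
\begin{equation}
\label{f}
(f,\tilde f)=(e_c,Je_c),\qquad (f,\tilde f)=(\Sigma e_b,Se_b).
\end{equation}
For a vector or a rectangular matrix $Y$, write
$$
B(\Sigma,Y)=\begin{pmatrix}\Sigma&Y\\Y^\top&I\end{pmatrix}.
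$$

\begin{lemma}
\label{lm:res}
Let $(\Lambda,D)$ be regular, and let $\theta\neq0$ have algebraic multiplicity at most one as an eigenvalue of $\Lambda$ and of $T\Lambda$. Denote the corresponding spectral projections, possibly zero, by $\Pi$ and $\widetilde\Pi$. Then, for every $t\neq0$, the pair
$$
\big(B(\Sigma,t\Pi f),\ B(S,t\widetilde\Pi\tilde f)\big)
$$
is a limit of data of regular parameters that extend $(\Lambda,D)$ to the enlarged graph.
\end{lemma}

\begin{proof}
Give the new edge the entry $-\alpha$, and put $\Lambda_{jj}=\lambda=-\theta+\alpha/t$ and $D_{jj}=2\lambda$. This parameter is regular for small $\alpha\neq0$. In both cases, the new column of the first data matrix is $u=\alpha(\lambda+\Lambda)^{-1}f$, which converges to $t\Pi f$ as $\alpha\to0$.

For the edge $j\to c$, the new diagonal entry is $1$, and the old block solves the first equation in \eqref{Lyap} with $D$ replaced by $D+\alpha(e_cu^\top+ue_c^\top)$. For the edge $b\to j$, the old block is $\Sigma$ and the new diagonal entry is $1+\alpha u_b/\lambda$. This gives the first limit. The second follows by replacing $\Lambda,f$ with $T\Lambda,\tilde f$.
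\end{proof}

\begin{lemma}
\label{lm:ext}
Let $H$ be an identifiable graph in which $1$ has a parent, and let $a$ be a descendant of $1$ in $H$.
\begin{enumerate}
\item[(a)] Adding a vertex $j'$ and the edge $a\to j'$ gives an identifiable graph.
\item[(b)] The same is true if we also add a vertex $j$ with one edge: either $j\to c$, where $c$ is an ancestor of $1$ in $H$, or $b\to j$, where $b$ has a common ancestor with $1$ in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a generic parameter on $H$, so that $N(\Sigma,S)=1$, the matrix $S$ is invertible, and Lemma \ref{lm:gen}(c) applies. In particular, $\Gamma_{aa}\neq\widetilde\Gamma_{aa}$. Lemma \ref{lmA1} in the appendix shows that $N=1$ at the limit in Lemma \ref{lm:slow} for a suitable $\delta$. By Lemma \ref{lm:rank}, this proves (a).

For (b), apply Lemma \ref{lm:res} to the parameter \eqref{slow} with $\theta=\eps$. Here $\Pi=e_{j'}\ell^\top$, where
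$$
\ell^\top=\big(\sqrt\eps\,e_a^\top(\Lambda-\eps)^{-1},\ 1\big).
$$
By \eqref{Lyap}, the first data matrix of \eqref{slow} satisfies $\ell^\top\Sigma^\eps=\ell^\top D^\eps(\eps+\Lambda^\eps)^{-\top}$. Hence, in the two cases of \eqref{f}, the number $\eps^{-1/2}\ell^\top f$ equals
$$
\big((\Lambda-\eps)^{-1}e_c\big)_a\quad\text{and}\quad
\big((\Lambda-\eps)^{-1}D(\Lambda+\eps)^{-\top}\big)_{ab}.
$$
Similarly, $\widetilde\Pi=e_{j'}\tilde\ell^\top$, and the same formulas give $\eps^{-1/2}\tilde\ell^\top\tilde f$ when $\Lambda,e_c$ are replaced with $T\Lambda,Je_c$. By Lemma \ref{lm:gen}(c), the ratio $\tilde\ell^\top\tilde f/\ell^\top f$ has a finite limit $\kappa\neq1$ as $\eps\to0$, and $\kappa$ does not depend on $\delta$.

Use Lemma \ref{lm:res} with $t/\ell^\top f$ in place of $t$, and then let $\eps\to0$. The closure $\mathcal{C}$ for the enlarged graph therefore contains $(\Sigma\oplus\Sigma',S\oplus S')$, where
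\begin{equation}
\label{pair}
\Sigma'=\begin{pmatrix}\sigma&t\\t&1\end{pmatrix},\qquad
S'=\begin{pmatrix}s&\kappa t\\\kappa t&1\end{pmatrix}.
\end{equation}
By Lemma \ref{lmA1}, $N=1$ at this point for suitable $\delta$ and $t$.
\end{proof}

Lemma \ref{lm:ext}(b) pairs a non-descendant with a new descendant. Descendants that lie on cycles through the target may have to be in place before any non-descendant can be attached. The next construction reserves partners for them in advance.

\begin{definition}
\label{def:conf}
Fix a parent $p$ of $1$. A {\tt configuration of size $m$} is a regular parameter such that $\Lambda$ and $T\Lambda$ each have simple spectrum, together with matrices $Y,\widetilde Y$ with $m$ columns. Each pair of corresponding columns has the form $(v,0)$, where $v$ is an eigenvector of $\Lambda$. As the only exception, the first pair may have the form $(0,\tilde v)$, where $\tilde v$ is an eigenvector of $T\Lambda$ whose associated left eigenvector does not vanish at $p$.

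Put $\hSig=B(\Sigma,Y)$ and $\hS=B(S,\widetilde Y)$. The configuration is {\tt good} if $N(\hSig,\hS)\leq1$ and $\hS$ is invertible.
\end{definition}

Eigenvectors of simple eigenvalues can be chosen continuously. Consequently, a good configuration stays good under small changes of the parameter, and the parameter can always be assumed generic.

\begin{lemma}
\label{lm:conf}
On a strongly connected graph with vertex set $C$ and an edge $p\to1$, there is a good configuration of every size $m=1,\ldots,|C|$. For $m=1$, it can be chosen with $\widetilde Y=0$ and $\hS-J\hSig$ invertible.
\end{lemma}

\begin{proof}
On the vertices $(p,1)$, take
\begin{equation}
\label{base}
\Lambda=\begin{pmatrix}2&0\\-3&1\end{pmatrix},\quad
D=\begin{pmatrix}4&0\\0&2\end{pmatrix},\quad\text{so that}\quad
\Sigma=\begin{pmatrix}1&1\\1&4\end{pmatrix},\quad S=I.
\end{equation}
The vector $v=e_p-3e_1$ is an eigenvector of $\Lambda$, and $e_p$ is a left and right eigenvector of $T\Lambda$. By Lemma \ref{lmA2}, the pair $(v,0)$ gives a good configuration of size one with $\hS-J\hSig$ invertible. By the same lemma, the pairs $(0,2e_p)$ and $(v,0)$ give a good configuration of size two.

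Suppose that we have a good configuration, with a generic parameter, on the subgraph induced by $W\subsetneq C$. Follow a path from $1$ until it first leaves $W$. This gives an edge $a\to j'$, where $j'\notin W$ and $a$ is a descendant of $1$ within $W$. Extend the parameter by \eqref{slow}. The old left eigenvectors extend by zero. The old right eigenvectors acquire a last coordinate of order $\sqrt\eps$. Use these extended vectors as columns, and, if desired, add the pair $(te_{j'},0)$, which is allowed because $\Lambda^\eps e_{j'}=\eps e_{j'}$.

By Lemma \ref{lm:slow}, after reordering the coordinates, the new bordered matrices converge to $(\hSig\oplus\sigma,\hS\oplus s)$ if no pair is added. Otherwise they converge to $(\hSig\oplus\Sigma',\hS\oplus S')$, with $\kappa=0$ in \eqref{pair}. By Lemmas \ref{lm:gen}(c) and \ref{lmA1}, the new configuration is good for suitable $\delta,t$ and small $\eps$. If no pair is added, the determinant of $\hS-J\hSig$ is multiplied in the limit by $s-\sigma\neq0$.

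Thus each of the remaining $|C|-2$ vertices can be added with the size either unchanged or increased by one.
\end{proof}

\section{The Identifiability Criterion and its Consequences}

We can now prove Theorem \ref{th:intro} in a slightly more precise form.

\begin{theorem}
\label{th:main}
Assume that $G$ has $n\geq2$ vertices, each of which has a common ancestor with $1$. Then the following conditions are equivalent:
\begin{enumerate}
\item the vertex $1$ has a parent and $|\De(1)|\geq n/2$;
\item a generic admissible parameter on $G$ is identifiable;
\item at least one admissible parameter on $G$ is identifiable.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $U=V\setminus\De(1)$, $k=|U|$, and $d=|\De(1)|$. All parents of vertices in $U$ belong to $U$. Clearly (2) implies (3).

{\em (3) implies (1).} Take any admissible parameter. If $1$ has no parent, then $\Sigma=S$. For matrices with $TM=M$, system \eqref{sys} then has $n^2+1$ unknowns and only $n(n+1)/2$ equations, so $N\geq2$.

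Suppose next that $k>d$. By \eqref{Lyap}, $\Sigma_{UU}=S_{UU}$ and $S_{1U}=0$. For a real vector $\rho$ supported on $U$, the requirement that $(\Sigma-S)\rho$ be a multiple of $e_1$ therefore amounts to $d-1$ linear conditions. The space of such vectors has dimension at least two, and so it contains linearly independent $\rho,\rho'$ with
$$
(\Sigma-S)\rho=\beta e_1,\qquad(\Sigma-S)\rho'=0 .
$$
Put $\Omega=\rho'\rho^\top-\rho\rho'^\top$ and
\begin{equation}
\label{rot}
M=\Sigma\Omega=S\Omega-\beta e_1\rho'^\top .
\end{equation}
Row $1$ of $S\Omega$ is zero and $\rho'_1=0$, so $TM=S\Omega$. Since $\Omega$ is skew-symmetric, $(M,0)$ is a non-zero solution of \eqref{sys}. It is not proportional to $(\Lambda,D)$, and again $N\geq2$.

{\em (1) implies (2).} Let $C$ be the strongly connected component of $1$. Enumerate $U$ as $j_1,\ldots,j_k$: first the ancestors of $1$, by increasing distance to $C$, and then the other vertices, by increasing distance from those ancestors. The assumption of the theorem makes the last distances finite. Put $G_l=G[C\cup\{j_1,\ldots,j_l\}]$. Then every $j_l$ has one of the following:
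\begin{itemize}
\item an edge $j_l\to c$, where $c$ is an ancestor of $1$ in $G_{l-1}$;
\item an edge $b\to j_l$, where $b\in U$ has a common ancestor with $1$ in $G_{l-1}$.
\end{itemize}

We will enlarge an identifiable induced subgraph until it becomes $G$. As long as a descendant of $1$ is missing, a path from $1$ to that descendant supplies an edge $a\to j'$ as in Lemma \ref{lm:ext}. After each step, the other induced edges are restored by Lemma \ref{lm:rank}.

{\em Case 1: no edge goes from $U$ to $C\setminus\{1\}$.} Then the two alternatives above remain valid with $C$ replaced by $\{1\}$. Let $p=j_1$ if $U$ is not empty, and let $p$ be any parent of $1$ otherwise. The graph $p\to1$ is identifiable by \eqref{base} and Lemma \ref{lmA2}. Since $k-1\leq d-1$, we can add $j_2,\ldots,j_k$ by Lemma \ref{lm:ext}(b), each together with a new descendant. The remaining descendants are added by Lemma \ref{lm:ext}(a).

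{\em Case 2: there is an edge from $U$ to a vertex $c_0\in C\setminus\{1\}$.} Take its tail as $j_1$, and let $p$ be the predecessor of $1$ on a shortest path from $c_0$ to $1$. Put $m=\min(k,|C|)$. It is enough to show that $G_m$ is identifiable: since $k-m\leq d-|C|$, Lemma \ref{lm:ext} then completes the proof as in Case 1.

By Lemma \ref{lm:conf}, there is a good configuration of size $m$ on $G[C]$. Fix its parameter $(\Lambda_C,D_C)$ so that Lemma \ref{lm:gen}(a,b) holds, and so that part (a) also holds for $T\Lambda_C$ on the graph without the edges into $1$. Let $Y_l,\widetilde Y_l$ consist of the first $l$ columns of $Y,\widetilde Y$. We claim that, for $l=0,\ldots,m$, the pair
\begin{equation}
\label{claim}
\big(B(\Sigma_C,Y_l),\ B(S_C,\widetilde Y_l)\big)
\end{equation}
is a limit of data of regular parameters on $G_l$ that extend $(\Lambda_C,D_C)$. By Lemma \ref{lm:rank}, the case $l=m$ gives what we need. The case $l=0$ is trivial, and we proceed by induction.

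Suppose first that $l=1$ and the first pair of columns is $(0,\tilde v)$. The eigenvalue of $\tilde v$ is not an eigenvalue of $\Lambda_C$. Its left eigenvector does not vanish at $p$, and $p$ is reached from $c_0$ without entering $1$. Hence this left eigenvector does not vanish at $c_0$. Lemma \ref{lm:res}, applied to the edge $j_1\to c_0$, gives \eqref{claim}.

Now let the $l$-th pair be $(v,0)$, with $\Lambda_Cv=\theta v$. Take a regular parameter $(\Lambda,D)$ on $G_{l-1}$ that extends $(\Lambda_C,D_C)$ and has data close to \eqref{claim} for $l-1$. Write $U'=\{j_1,\ldots,j_{l-1}\}$. We may perturb all entries of the parameter other than $\Lambda_C$ and $D_C$. No edge goes from $C$ to $U'$, so after a small perturbation $\theta$ is a simple eigenvalue of $\Lambda$ and is not an eigenvalue of $T\Lambda$. Its right eigenvector is $v$ extended by zero. Its left eigenvector $\ell$ has no zero entries on $C$, and
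$$
\ell_{U'}^\top=\ell_C^\top\Lambda_{CU'}(\theta-\Lambda_{U'U'})^{-1}.
$$
If $h\in U'$ is an ancestor of $1$ in $G_{l-1}$, then $\ell_h$ is a non-zero rational function of the free entries, as is seen by keeping only the edges of one shortest path from $h$ to $C$.

For an edge $j_l\to c$, we have $\ell^\top f=\ell_c$, which is thus non-zero after a small perturbation. For an edge $b\to j_l$, equation \eqref{Lyap} gives
$$
\ell^\top f=\ell^\top\Sigma e_b
=\sum_{h\in U'}\ell_hD_{hh}\big((\theta+\Lambda_{U'U'})^{-1}\big)_{bh}.
$$
If $h$ is a common ancestor of $b$ and $1$, the coefficient of $D_{hh}$ is a non-zero rational function. So in both cases we may assume that $\ell^\top f\neq0$. Lemma \ref{lm:res} then borders $\Sigma$ with $v$ extended by zero, and $S$ with the zero vector. Letting the data on $G_{l-1}$ tend to their limit proves \eqref{claim}.
\end{proof}

\begin{example}
On a strongly connected graph, every target gives identifiability. On the directed path with $n$ vertices, an intervention at the $m$-th vertex gives identifiability if and only if $2\leq m\leq n/2+1$.
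\end{example}

Suppose that $\nu$ independent samples are available from each of the two stationary distributions. Substitute the sample covariances into \eqref{sys}, add the equation $\operatorname{tr}E=1$, and denote by $(\widehat\Lambda_\nu,\widehat D_\nu)$ the least squares solution of minimal norm.

\begin{corollary}
Under the assumption and condition {\rm(1)} of Theorem \ref{th:main}, for a generic admissible parameter, $(\widehat\Lambda_\nu,\widehat D_\nu)$ converges to $(\Lambda,D)/\operatorname{tr}D$ with probability one. The error multiplied by $\sqrt\nu$ converges in distribution to a centered Gaussian vector.
\end{corollary}

\begin{proof}
Since $N=1$ and $\operatorname{tr}D\neq0$, the augmented system has full column rank at the true covariances. Its least squares solution is a smooth function of the covariances near that point. The result follows from the strong law of large numbers, the central limit theorem, and the delta method.
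\end{proof}

\begin{remark}
\label{rm:means}
(a) In \cite{S}, the drift in \eqref{OU} is $g-\Lambda X$ with an unknown vector $g$, and the stationary means are also observed. Our positive results carry over, because $g=\Lambda\mu$, where $\mu$ is the mean without intervention. If $|\De(1)|\leq n/2-1$, the means do not restore identifiability. Indeed, now $k\geq d+2$, so we can take $\beta=0$ in \eqref{rot}. Then $TM=M$, and $M$ annihilates the difference of the two means, which vanishes on $U$.

(b) Let $Z$ be the set of vertices with no common ancestor with $1$. Then $Z\subseteq U$ is closed under taking parents, and $\Sigma_{hZ}=0$ for every ancestor $h$ of $1$. Hence the columns of $\Sigma$ and $S$ indexed by $Z$ solve the same uniquely solvable equation and coincide. If $|Z|\geq2$, then \eqref{rot} with two coordinate vectors from $Z$ shows that no parameter is identifiable. The only graphs not decided by Theorem \ref{th:main} and this observation are those with $|Z|=1$.
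\end{remark}

We next consider a set $\mathcal{I}$ of targets, used in separate experiments. The data consist of $\Sigma$ and one matrix $S^{(i)}$ for each $i\in\mathcal{I}$, and \eqref{sys} contains one equation for each of these matrices. Regularity and admissibility now refer to all the drift matrices involved. Lemma \ref{lm:rank} holds with the same proof.

\begin{theorem}
\label{th:several}
Assume that all vertices of $G$ are descendants of one vertex $o$, that every target has a parent, and that every vertex other than $o$ is a descendant of a target. Then $G$ is identifiable from $\Sigma$ and $S^{(i)}$, $i\in\mathcal{I}$.
\end{theorem}

This covers a graph with a single root component and one target in each component; a target without parents is simply discarded.

\begin{proof}
If $o$ has a parent, then this parent, and hence every vertex, is a descendant of one target, and Theorem \ref{th:main} applies. Assume that $o$ has no parent. Every root component of $G[V\setminus\{o\}]$ contains a child of $o$ and a target. Keep one target in each of these components.

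Start from the one-vertex graph $\{o\}$, for which $N=1$, and add these components one at a time. Let $O$ be the current set, with an identifiable admissible parameter $(\Lambda_O,D_O)$. Let $C$ be the next component, with target $i$ and an edge $o\to c\in C$.

If $C=\{i\}$, use \eqref{slow} with $a=o$ and $\delta>0$. In the limit, all data matrices are block diagonal. The matrix without intervention is $\Sigma_O\oplus\sigma$ with $\sigma>\delta$, and the matrix for target $i$ is $\Sigma_O\oplus\delta$. The equation for target $i$ gives $M_{Oi}=0$. The equation without intervention then gives $M_{iO}=0$, and comparison of the two gives $M_{ii}=0$. What remains is the system on $O$, so $N=1$.

Let $|C|\geq2$, and let $i$ play the role of $1$ in $T$ and $J$. Take the configuration of size one from Lemma \ref{lm:conf}, with a generic parameter $(\Lambda_C,D_C)$ and eigenvector $v$. Put $\lambda=(\Lambda_O)_{oo}$, and rescale $(\Lambda_C,D_C)$ so that $\Lambda_Cv=-\lambda v$. The matrix $\Lambda_C\oplus\lambda$ gives a solution of \eqref{sys} for $(\hSig,\hS)$, and all solutions are multiples of this one.

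Add to $\Lambda_O$ a small multiple of the identity on $O\setminus\{o\}$. We may then assume that $\lambda$ is a simple eigenvalue of every drift matrix on $O$, and that none of their other eigenvalues is the negative of an eigenvalue of $\Lambda_C$ or $T\Lambda_C$. Choose a real vector $w$ with $\Lambda_Ow=\lambda w$ and $w^\top\Sigma_O^{-1}w=1$; the corresponding left eigenvector is $e_o$.

Now replace $(\Lambda_O)_{oo}$ with $\lambda+\alpha/t$ and give the edge $o\to c$ the entry $-\alpha$. The block $X=\Sigma_{CO}$ solves
$$
\Lambda_CX+X\Lambda_O^\top=\alpha e_ce_o^\top\Sigma_O .
$$
The operator on the left has the simple eigenvalue $\alpha/t$, and its other eigenvalues stay away from zero as $\alpha\to0$. Also $(\Sigma_O)_{oo}>0$, and the left eigenvector associated with $v$ does not vanish at $c$. Hence $X\to vw^\top$ for a suitable $t$. The same block has a finite limit for each target in $O$, and it tends to zero for target $i$ by Lemma \ref{lm:gen}(b). The diagonal blocks converge to the data of the two separate systems.

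Let $(M,E)$ solve the limiting system. Choose $L$ with $L\Sigma_OL^\top=I$ such that $Lw$ is a coordinate vector $e_y$, and change coordinates by $I\oplus L$. This change commutes with $T$, and it turns $\Sigma$ and $S^{(i)}$ into $\hSig\oplus I$ and $\hS\oplus I$. Partition the transformed matrix $M$ as
$\left(\begin{smallmatrix}P&Q\\R&M'\end{smallmatrix}\right)$,
with the first block indexed by $C\cup\{y\}$. The transformed $E$ is diagonal on this block, and its off-diagonal block $E'$ vanishes outside row $y$. Therefore $P=\beta(\Lambda_C\oplus\lambda)$ for some $\beta$, and
$$
Q+\hSig R^\top=E'=JQ+\hS R^\top .
$$
Since $JE'=E'$, we get $(\hS-J\hSig)R^\top=0$. Thus $R=0$ and $Q=E'$.

In the original coordinates, this means that $M=\beta\Lambda_C\oplus M_O$ with $M_Ow=\beta\lambda w$. The equations on $O$ make $M_O$ a multiple of $\Lambda_O$, and the last identity shows that the factor is $\beta$. So $N\leq1$, and the graph on $O\cup C$ is identifiable.

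Finally, every remaining vertex is a descendant of a retained target. Add these vertices one at a time by \eqref{slow}, with $a$ a descendant of some target $i$ in the current graph. All limiting data are block diagonal. By Lemmas \ref{lm:gen}(c) and \ref{lmA1}, the equations for $\Sigma$ and $S^{(i)}$ alone force the new row and column of $M$ to vanish, for a suitable $\delta$.
\end{proof}

Two boundary cases of the one-intervention problem are not settled here: $|Z|=1$ in Remark \ref{rm:means}(b), and $|\De(1)|=(n-1)/2$ when the means are observed. It would also be interesting to find a necessary and sufficient condition for an arbitrary set of targets.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

Here we solve system \eqref{sys} for the limiting matrices used above.

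\begin{lemma}
\label{lmA1}
Let $\Sigma,S$ be symmetric, with $S$ invertible. Let $\gamma\neq\tilde\gamma$ and $\kappa\neq1$, and put $\sigma=\delta+\gamma$, $s=\delta+\tilde\gamma$. Let $(\Sigma',S')$ be either $(\sigma,s)$ or the pair \eqref{pair}. Then, for all but finitely many $\delta$ and, given $\delta$, all but finitely many $t$, the matrix $S'$ is invertible and every solution of \eqref{sys} for $(\Sigma\oplus\Sigma',S\oplus S')$ has the form $M=P\oplus0$. In particular,
$$
N(\Sigma\oplus\Sigma',S\oplus S')=N(\Sigma,S).
$$
\end{lemma}

\begin{proof}
The set $\mathcal{T}=\{\tau:\det(S-\tau J\Sigma)=0\}$ is finite because $S$ is invertible. For each $\tau$, the expression $s-\tau\sigma$ is a non-zero affine function of $\delta$. Choose $\delta$ so that $\sigma s\neq0$ and $s\neq\tau\sigma$ for all $\tau\in\mathcal{T}\cup\{\kappa\}$. For the pair \eqref{pair},
$$
\det(S'-\tau\Sigma')=(s-\tau\sigma)(1-\tau)-t^2(\kappa-\tau)^2
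$$
is then a non-zero polynomial in $t$ for every $\tau$. After excluding finitely many $t$, including $t=0$, we conclude in both cases that $\Sigma'$ and $S'$ are invertible and that $A=(\Sigma')^{-1}S'$ has no eigenvalue in $\mathcal{T}$.

Write $M=\left(\begin{smallmatrix}P&Q\\R&M'\end{smallmatrix}\right)$. The off-diagonal blocks of \eqref{sys} are
$$
Q\Sigma'+\Sigma R^\top=0,\qquad JQS'+SR^\top=0 .
$$
Hence $SR^\top=J\Sigma R^\top A$. Applying this identity successively to the vectors of a basis in which $A$ is upper triangular gives $R=0$, and then $Q=0$.

The last block gives $M'(\Sigma'-S')+(\Sigma'-S')M'^\top=0$. In the scalar case, this means that $M'=0$. For \eqref{pair}, it means that
$$
M'_{21}=0,\qquad M'_{22}=-M'_{11},\qquad
(\sigma-s)M'_{11}+(1-\kappa)tM'_{12}=0 .
$$
The off-diagonal entry of $M'S'+S'M'^\top$ is then equal to $M'_{12}$, and it must vanish. So $M'=0$ here as well.
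\end{proof}

\begin{lemma}
\label{lmA2}
With the coordinates ordered as $(p,1,y,z)$, let
$$
\hSig=\begin{pmatrix}1&1&1&0\\1&4&-3&0\\1&-3&1&0\\0&0&0&1\end{pmatrix},\qquad
\hS=\begin{pmatrix}1&0&0&2\\0&1&0&0\\0&0&1&0\\2&0&0&1\end{pmatrix}.
$$
Then $N=1$ for this pair and for its restrictions to $(p,1,y)$ and $(p,1)$. The matrix $\hS$ is invertible in all three cases, and $\hS-J\hSig$ is invertible on $(p,1,y)$.
\end{lemma}

\begin{proof}
The statements about invertibility are immediate. Denote the left and right sides of \eqref{sys} by $F$ and $\widetilde F$. The equations $\widetilde F_{k1}=0$ give $M_{k1}=0$ for $k\neq1$. Next, $F_{kk}=\widetilde F_{kk}$ for $k=y,z,p$ gives
$$
M_{yp}=0,\qquad M_{zp}=0,\qquad M_{py}=2M_{pz}.
$$
The equations $\widetilde F_{yz}=\widetilde F_{py}=F_{pz}=0$ become
$$
M_{yz}+M_{zy}=0,\qquad M_{py}+2M_{yz}=0,\qquad M_{pz}+M_{zy}=0 .
$$
Thus $M_{py}=M_{pz}=M_{yz}=M_{zy}=0$. From $F_{1z}=\widetilde F_{pz}=F_{py}=0$ we now get $M_{1z}=0$ and $M_{zz}=M_{yy}=-M_{pp}$. Finally, $F_{p1}=0$, $F_{1y}=0$, and $F_{11}=\widetilde F_{11}$ read
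\begin{align*}
M_{pp}+M_{1p}+M_{11}+M_{1y}&=0,\\
3M_{pp}+M_{1p}-3M_{11}+M_{1y}&=0,\\
M_{1p}+3M_{11}-3M_{1y}&=0 .
\end{align*}
Hence $M_{pp}=2M_{11}$, $M_{1p}=-3M_{11}$, and $M_{1y}=0$. So $M$ is a multiple of $\Lambda\oplus(-2)\oplus(-2)$, with $\Lambda$ from \eqref{base}, and this matrix does give a solution.

On $(p,1,y)$, the same computation applies with all entries and equations involving $z$ omitted; the equation $F_{pp}=\widetilde F_{pp}$ gives $M_{py}=0$ directly. On $(p,1)$, the equations are $M_{p1}=0$, $M_{pp}+M_{1p}+M_{11}=0$, and $M_{1p}+3M_{11}=0$.
\end{proof}

\end{document}
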